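\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[The maximum degree under min-choice]{The Law of the Maximum Degree in Min-Choice Preferential Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the min-choice preferential attachment tree, each new vertex samples $d$ old vertices proportionally to degree and joins a sampled vertex of least degree. Malyshkin and Paquette located the maximum degree after $m$ steps up to a bounded error. We show that almost surely it eventually takes one of two explicit values, and that it eventually equals the running maximum of an i.i.d.\ sequence. We also find the asymptotics of the probability that it is at least $k$, uniformly in $m\ge k$. Finally, we prove the conjecture that $A\log m$ choices keep the maximum degree tight, for every $A>0$.
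\end{abstract}

\maketitle

\section{Introduction}

A preferential attachment tree grows one leaf at a time, and each leaf picks its neighbor with probability proportional to degree~\cite{BA99}. After $m$ steps its maximum degree is of order $\sqrt m$~\cite{Mori}. Malyshkin and Paquette~\cite{MP13} found that a little choice changes this completely, and their model is the subject of this paper.

Fix an integer $d\geq 2$, and let $P_1$ be a single edge. To pass from $P_t$ to $P_{t+1}$, sample $d$ vertices of $P_t$ independently, each equal to $v$ with probability $\deg v/2t$. Let $Y_t$ be a sampled vertex of least degree, with ties broken uniformly, and attach a new leaf to $Y_t$. This is the \emph{min-choice preferential attachment tree}. We write $\Delta_m$ for the maximum degree of $P_m$.

The main theorem of~\cite{MP13}, stated there for $d=2$ and for all fixed $d$ in the journal version~\cite{MP15}, is that with high probability
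\begin{equation}\label{eq:old}
\Delta_m=\frac{\log\log m}{\log d}+O(1).
\end{equation}
The same formula governs the maximum load in the balanced allocations of Azar, Broder, Karlin and Upfal~\cite{ABKU99}. Trees with choice among uniform samples were studied in~\cite{DKM07}. Krapivsky and Redner~\cite{KR14} derived a doubly exponential degree tail for the min-choice tree by nonrigorous methods. Haslegrave and Jordan~\cite{HJ16} proved convergence of the degree distribution for all rules that select the sample of a given rank, and gave a criterion for doubly exponential decay. To our knowledge, \eqref{eq:old} has remained the best result on $\Delta_m$.

We replace the bounded error in~\eqref{eq:old} by a limit law. Let $p_1=1$, and for $k\ge2$ define $p_k>0$ and $\lambda_k$ by
\begin{equation}\label{eq:p}
2p_k+(k-1)p_k^d=kp_{k-1}^d,\qquad \lambda_k=p_{k-1}^d.
\end{equation}
Lemma~\ref{lem:p} shows that there is a constant $\gamma=\gamma(d)>0$ with
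\begin{equation}\label{eq:lambda}
\lambda_k\sim (2/k)^{d/(d-1)}\exp(-\gamma d^k).
\end{equation}
Put $\kappa_m=\lfloor \log_d(\gamma^{-1}\log m)\rfloor$. For $d=2$, iterating~\eqref{eq:p} numerically gives $\gamma\approx0.0132$ and $\kappa_m=\lfloor\log_2\log m+6.24\ldots\rfloor$.

\begin{theorem}\label{thm:as}
Almost surely, for all large $m$,
\[
\Delta_m\in\{\kappa_m-1,\kappa_m\},
\]
and $\Delta_m=\kappa_m$ unless $m<\kappa_m^3\exp(\gamma d^{\kappa_m})$. Moreover, the trees can be coupled with i.i.d.\ integer variables $\zeta_1,\zeta_2,\dots$, with $\Pr[\zeta_1\ge k]=\lambda_k$ for $k\ge2$, so that almost surely
\[
\Delta_m=\max_{t<m}\zeta_t\qquad\text{for all large }m.
\]
\end{theorem}

The i.i.d.\ sequence does not describe the upper tail of $\Delta_m$. Indeed, $P_k$ is a star with probability $2^{-d(k-2)}$, which is far larger than $\lambda_k$. The missing term comes from a vertex that takes the lead at the start and keeps it. Its degree follows the urn process
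\begin{equation}\label{eq:urn}
D_2=2,\qquad
D_{t+1}-D_t=\begin{cases}1&\text{with probability }(D_t/2t)^d,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $q_k(m)=\Pr[D_m\ge k]$. Define $\xi$, $\beta$ and $c_d$ by
\[
\int_0^\xi\frac{dx}{1+x^d}=\frac12\int_0^\infty\frac{dx}{1+x^d},\qquad
\beta=\frac{\xi^d}{1+\xi^d},\qquad
c_d=2^{3d/2}\sqrt{\frac{d}{2\pi\beta(1-\beta)}}.
\]
Equivalently, $\beta$ is the median of the $\operatorname{Beta}(1/d,1-1/d)$ distribution.

\begin{theorem}\label{thm:tail}
As $k\to\infty$, uniformly over all $m\geq k$,
\[
\Pr[\Delta_m\ge k]=1-e^{-m\lambda_k}+\bigl(e^{-m\lambda_k}+o(1)\bigr)q_k(m).
\]
If in addition $k^d/m^{d-1}\to0$, then $q_k(m)\sim c_d\,k^{-1/2}\beta^k$.
\end{theorem}

Since $\Delta_m\le m$, the first formula covers the whole range of $m$. For two choices we have $\beta=1/2$, and the theorem gives
\[
\Pr[\Delta_m\ge k]\sim 1-e^{-m\lambda_k}+\frac{2^{4-k}}{\sqrt{\pi k}}
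\qquad (k\to\infty,\ k=o(\sqrt m)).
\]
It also tells us exactly how well $\Delta_m$ concentrates.

\begin{corollary}\label{cor:conc}
For each fixed $n\ge2$, the minimum of $\Pr[\Delta_m\notin I]$ over all sets $I$ of $n$ integers is
\[
\Theta\bigl((\log m)^{-\log_d(1/\beta)}(\log\log m)^{-1/2}\bigr).
\]
For $d=2$ this is $\Theta\bigl(1/(\log m\sqrt{\log\log m})\bigr)$.
\end{corollary}

In~\cite[Section 2]{MP13} it is conjectured that $\Delta_m$ is tight when the number of choices grows like $A\log m$, and it is asked whether there is a critical value of $A$. There is none, and far fewer choices suffice.

\begin{theorem}\label{thm:growing}
Suppose that the step from $P_t$ to $P_{t+1}$ uses a deterministic number $d_t\ge1$ of samples. The following hold almost surely.
\begin{enumerate}
\item[(a)] If $d_t\ge A\log t$ for some $A>0$ and all large $t$, then only finitely many vertices ever reach degree $4$, and $\sup_m\Delta_m<\infty$.
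\item[(b)] If $d_t\ge(\log t)^\epsilon$ for some $\epsilon>0$ and all large $t$, then $\sup_m\Delta_m<\infty$.
\item[(c)] If $d_t=(\log t)^{o(1)}$, then $\Delta_m\to\infty$.
\end{enumerate}
\end{theorem}

We now describe the method. As in~\cite{MP13}, we follow the weights
\[
F_t(k)=\sum_{v\in P_t}(\deg v)\one\{\deg v\ge k\},\qquad x_t(k)=\frac{F_t(k)}{2t}.
\]
Given $P_t$, the vertex $Y_t$ has degree at least $k$ with probability $x_t(k)^d$. Given also its degree, it is uniform among the vertices of that degree. So we may build the process from i.i.d.\ uniform variables $U_t$ on $(0,1)$, and further independent randomness, in such a way that
\begin{equation}\label{eq:U}
\deg Y_t\ge k\iff U_t\le x_t(k)^d.
\end{equation}
For $k\ge2$ this gives
\begin{equation}\label{eq:evolution}
F_{t+1}(k)-F_t(k)=k\one\{U_t\le x_t(k-1)^d\}-(k-1)\one\{U_t\le x_t(k)^d\},
\end{equation}
and~\eqref{eq:p} is the corresponding equilibrium equation. Let $T_k=\min\{m:\Delta_m\ge k\}$. Our analysis of $T_k$ has four steps.
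\begin{enumerate}
\item We prove a two-sided bound for $x_t(k)-p_k$ that holds for all $k$ and $t$ at once (Lemma~\ref{lem:conc}).
\item We deduce that if $T_k$ exceeds $e^{k^2}$, then it almost always equals a geometric variable of parameter $\lambda_k$ (Lemma~\ref{lem:late}).
\item We solve the urn~\eqref{eq:urn} by a product martingale and a saddle point estimate (Lemma~\ref{lem:urn}).
\item We show that if $T_k$ is smaller than $e^{k^2}$, then the urn is almost always responsible. For this we must rule out help from vertices that tie with the leader (Lemmas~\ref{lem:freeze} and~\ref{lem:early}).
\end{enumerate}

\section{Discussion}

The two values in Theorem~\ref{thm:as} cannot be reduced to one. By Theorem~\ref{thm:tail}, along $m=\lceil1/\lambda_k\rceil$ the probabilities of $\Delta_m=k-1$ and $\Delta_m=k$ tend to $1/e$ and $1-1/e$. Concentration on two values is classical for maxima of light-tailed integer variables~\cite{And70}. Among models with choice, Luczak and McDiarmid~\cite{LM06} proved it for the longest queue in the supermarket model. In our setting the start of the process is never entirely forgotten. It leaves an exponential upper tail for $\Delta_m$, although the limiting degree distribution has a doubly exponential one.

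The weights $F_t(k)$, the recursion~\eqref{eq:p} and the use of level $k-1$ to control level $k$ all come from~\cite{MP13,HJ16}, and this layered induction goes back to~\cite{ABKU99}. Lemma~\ref{lem:conc} is a quantitative form of it that remains accurate up to the top level. The doubly exponential decay in Lemma~\ref{lem:p} is also known from~\cite{MP13,HJ16}; we include a proof because we need the finer form~\eqref{eq:lambda}. The process~\eqref{eq:urn} is a generalized urn in the sense of Hill, Lane and Sudderth~\cite{HLS80}. Large deviations of such urns on the exponential scale are studied in~\cite{Fra17}, and saddle points are used for a different urn in~\cite{Mor12}. We use no results from these papers.

We do not treat the other rank-based rules of~\cite{HJ16}, or the superlinear weights proposed in~\cite{MP13}. For the former, it is natural to expect a version of Theorem~\ref{thm:as} whenever the degree distribution decays doubly exponentially. Theorem~\ref{thm:tail} would need a new idea there, since our martingale relies on the jump probability in~\eqref{eq:urn} being a pure power.

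\section{Proofs}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. A quantity is \emph{negligible} if it is $O(e^{-Mk})$ as $k\to\infty$ for every fixed $M$. We let $\filt_t$ be generated by the steps that build $P_t$, so that $U_t$ is independent of $\filt_t$. We will use the \emph{excess}
\[
E_t(k)=\sum_{v\in P_t}(\deg v-k)^+=\#\{s<t:\deg Y_s\ge k\}.
\]

\begin{lemma}\label{lem:p}
The sequence $p_k$ is decreasing, $\lambda_k\le2p_k$, and \eqref{eq:lambda} holds for some $\gamma>0$.
\end{lemma}

\begin{proof}
The function $2p+(k-1)p^d$ is increasing, and it exceeds $kp^d$ on $(0,1]$. Hence $p_k<p_{k-1}$. Also $k\lambda_k\le(k+1)p_k$ by~\eqref{eq:p}.

Whenever $2p_k\ge Mp_k^d$, the recursion gives $p_k^d\le\frac{k}{k-1+M}p_{k-1}^d$. We may always take $M=2$, so $p_k\to0$. We may then take any fixed $M$ for large $k$, so $p_k$ decays faster than every power of $k$. For $k\geq4$,
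\[
k^2p_k\le\tfrac12k^3p_{k-1}^d\le\bigl((k-1)^2p_{k-1}\bigr)^d.
\]
Thus $p_k\le\exp(-cd^k)$ for large $k$, and~\eqref{eq:p} gives $p_k\sim\frac k2p_{k-1}^d$. So $a_k=\log(1/p_k)$ satisfies $a_k=da_{k-1}-\log(k/2)+o(1)$. It follows that $d^{-k}a_k$ converges to some $\gamma>0$, and that
\[
a_k=\gamma d^k+\sum_{j>k}d^{k-j}\bigl(\log(j/2)+o(1)\bigr)=\gamma d^k+\frac{\log(k/2)}{d-1}+o(1).
\]
Since $\lambda_k=\exp(-da_{k-1})$, this is~\eqref{eq:lambda}.
\end{proof}

Our first step is the concentration estimate. Given $u\ge1$ and a constant $C_0\ge1$, put
\begin{gather*}
A_k=C_0^{k-1}(k!)^2,\qquad w_t(k)=A_k\frac{u+\log t}{t},\\
\delta_t(k)=2d\,3^{d-1}\Bigl(p_k^{d-1/2}\sqrt{w_t(k)}+\min\{1,w_t(k)\}^d\Bigr).
\end{gather*}

\begin{lemma}\label{lem:conc}
One can choose $C_0=C_0(d)$ so that the following holds. For every $u\ge1$ there is an event $\G(u)$ of probability at least $1-Ce^{-u}$ on which, for all $k,t\ge1$,
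\begin{align}
|x_t(k)-p_k|&\le\sqrt{p_kw_t(k)}+w_t(k),\label{eq:conc1}\\
|x_t(k)^d-p_k^d|&\le\delta_t(k).\label{eq:conc2}
\end{align}
\end{lemma}

\begin{proof}
First, \eqref{eq:conc1} implies~\eqref{eq:conc2}. Dropping the indices, if $w\le p$ then $x\le3p$ and $|x^d-p^d|\le d(3p)^{d-1}\cdot2\sqrt{pw}$. If $w>p$, then $x$ and $p$ are both at most $3\min\{1,w\}$.

In the rest of this proof $C$ does not depend on $C_0$. For $k\ge2$ define
\[
Z_r^\pm=k\one\{U_r\le\lambda_k\pm\delta_r(k-1)\}-(k-1)\one\{U_r\le p_k^d\}.
\]
For each $k$ and each sign, these variables are independent over $r$ and bounded by $k$. By~\eqref{eq:p} and $p_k^d\le\lambda_k$,
\[
|\E Z_r^\pm-2p_k|\le k\delta_r(k-1),\qquad \operatorname{Var}Z_r^\pm\le k^2\bigl(\lambda_k+\delta_r(k-1)\bigr).
\]
Fix $t\ge k$, and set $L=u+\log t$ and $a=A_{k-1}L$. For $r<t$ we have $w_r(k-1)\le a/r$. Since $p_{k-1}^{d-1/2}\le\sqrt{\lambda_k}$ and $\sum_{r\ge1}\min\{1,a/r\}^d\le2a$,
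\[
S:=\sum_{r<t}\delta_r(k-1)\le C\bigl(\sqrt{\lambda_kat}+a\bigr).
\]
For $1\le s<t$ and either sign, Bernstein's inequality shows that with probability at least $1-2e^{-4L}$,
\begin{equation}\label{eq:bern}
\Bigl|\sum_{r=s}^{t-1}(Z_r^\pm-2p_k)\Bigr|\le kS+Ck\bigl(\sqrt{(t\lambda_k+S)L}+L\bigr)\le Ck\bigl(\sqrt{p_kat}+a\bigr).
\end{equation}
The last step uses $L\le a$ and $\lambda_k\le2p_k$. Let $\G(u)$ be the event that~\eqref{eq:bern} holds for all such $k,s,t$ and both signs. Its complement has probability at most $\sum_t4t^2e^{-4u}t^{-4}\le Ce^{-u}$.

On $\G(u)$ we prove~\eqref{eq:conc1} by induction on $k$. It is trivial for $k=1$. It is also trivial for $t<k$, since then $w_t(k)\ge1$. Let $t\ge k\ge2$, and put $H_r=F_r(k)-2rp_k$. Then $-2\le H_1<0$, and the increments of $H$ lie in $[-2,k]$.

Suppose $H_t>0$, and let $s$ be least such that $H_r>0$ for all $r\in[s,t]$. Then $H_s\le k$. For $s\le r<t$ we have $x_r(k)>p_k$, and by induction $x_r(k-1)^d\le\lambda_k+\delta_r(k-1)$. So~\eqref{eq:evolution} gives $F_{r+1}(k)-F_r(k)\le Z_r^+$, and
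\[
H_t\le k+\sum_{r=s}^{t-1}(Z_r^+-2p_k).
\]
If $H_t<0$, let $s$ be least such that $H_r<0$ on $[s,t]$. In the same way, $H_t\ge-2+\sum_{r=s}^{t-1}(Z_r^--2p_k)$. In both cases~\eqref{eq:bern} yields
\[
|x_t(k)-p_k|\le Ck\bigl(\sqrt{p_ka/t}+a/t\bigr).
\]
As $w_t(k)=C_0k^2a/t$, this gives~\eqref{eq:conc1} once $C_0\ge\max\{1,C\}^2$.
\end{proof}

Note that $A_k=e^{O(k\log k)}$. By~\eqref{eq:U}, for $k\ge2$ we have $T_k=1+\min\{t:U_t\le x_t(k-1)^d\}$. Define
\[
G_k=1+\min\{t:U_t\le\lambda_k\},\qquad t_k=\lceil e^{k^2}\rceil .
\]
By~\eqref{eq:lambda}, the quantity $t_k\lambda_k$ is negligible.

\begin{lemma}\label{lem:late}
The probability $\Pr[T_k>t_k,\ T_k\ne G_k]$ is negligible.
\end{lemma}

\begin{proof}
Take $u=k^2$ and $t'=\lceil k^2/\lambda_k\rceil$. The events $\G(u)^c$, $\{G_k\le t_k\}$ and $\{G_k>t'\}$ have negligible probability. Suppose that none of them occurs, that $T_k>t_k$, and that $T_k\ne G_k$. Then $\one\{U_t\le x_t(k-1)^d\}\ne\one\{U_t\le\lambda_k\}$ for some $t\in[t_k,t')$. By~\eqref{eq:conc2}, this forces $|U_t-\lambda_k|\le\delta_t(k-1)$. The probability that such a $t$ exists is at most
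\[
2\sum_{t_k\le t<t'}\delta_t(k-1)\le Cp_{k-1}^{d-1/2}\sqrt{A_k(k^2+\log t')t'}+CA_k^d\sum_{t\ge t_k}\Bigl(\frac{\log t}{t}\Bigr)^d.
\]
Since $t'\le 2k^2p_{k-1}^{-d}$ and $\log t'=O(d^k)$, the first term is at most $e^{O(k\log k)}p_{k-1}^{(d-1)/2}$. The second is at most $e^{O(k\log k)}t_k^{-1/2}$. Both are negligible.
\end{proof}

We turn to the urn. For complex $z$ let
\[
f_z(t)=\prod_{s=1}^{t-1}\Bigl(1+\frac z{(2s)^d}\Bigr),\qquad g_z(n)=\prod_{i=1}^{n-1}\Bigl(1+\frac z{i^d}\Bigr),
\]
where $t=\infty$ is allowed. If $W$ is a positive integer that increases by one with probability $b$, and otherwise stays fixed, then the expectation of $g_z(W)$ after this step is $g_z(W)(1+bz/W^d)$. This has two consequences. First,
\begin{equation}\label{eq:mart}
\E g_z(D_m)=\nu(z)f_z(m),\qquad\text{where }\nu(z)=\frac{g_z(2)}{f_z(2)}=\frac{1+z}{1+2^{-d}z}.
\end{equation}
Second, let $W_t$ be an adapted process of positive integers with increments in $\{0,1\}$, whose conditional jump probability at time $t$ is at most $(W_t/2t)^d$. Then for $z>0$,
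\begin{equation}\label{eq:super}
g_z(W_t)/f_z(t)\quad\text{is a supermartingale.}
\end{equation}
We write $q_k(\infty)=\lim_mq_k(m)$.

\begin{lemma}\label{lem:urn}
\textup{(a)} For all large $k$ and all finite $m\ge k$, there is a real $y\ge k$ such that, with $z=y^d$,
\[
f_z(m)/g_z(k)\le C\sqrt k\,q_k(m).
\]
\textup{(b)} If $k\to\infty$ and $k^d/m^{d-1}\to0$, then $q_k(m)\sim q_k(\infty)\sim c_dk^{-1/2}\beta^k$.
\end{lemma}

\begin{proof}
Let $y\ge k$ and $z=y^de^{\ii\theta}$, and put $R(\theta)=f_z(m)/g_z(k)$. If $n\ge k$, then $g_z(n)/g_z(k)$ is a polynomial in $z$ with constant term $1$. If $n<k$, it is analytic in $|z|>(k-1)^d$ and vanishes at infinity. So its average over $\theta$ is $\one\{n\ge k\}$, and~\eqref{eq:mart} gives the exact formula
\begin{equation}\label{eq:contour}
q_k(m)=\frac1{2\pi}\int_{-\pi}^{\pi}\nu(y^de^{\ii\theta})R(\theta)\,d\theta .
\end{equation}
This extends to $m=\infty$ by taking limits. On the circle of integration, $\nu=2^d+O(y^{-d})$.

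\smallskip\noindent\emph{The saddle point estimate.}
Let $h(x)=1/(1+x^d)$ and $\psi=h(1-h)$. Then $\psi\le1/4$, $\psi(x)=\psi(1/x)$, and $\psi$ increases on $(0,1]$. Set
\[
\mu=\sum_{s<m}h(2s/y)-\sum_{i<k}h(i/y),\qquad
S=\sum_{s<m}\psi(2s/y),\qquad V=S-\sum_{i<k}\psi(i/y),
\]
where all sums start from $1$. Define $\phi(i)=i$ for even $i$, and $\phi(i)=2k-1-i$ for odd $i$. This is a bijection from $\{1,\dots,k-1\}$ to $\{2,4,\dots,2k-2\}$. It satisfies $i\le\phi(i)\le2k-i\le y^2/i$, so
\begin{equation}\label{eq:match}
\psi(\phi(i)/y)\ge\psi(i/y).
\end{equation}
For odd $i\le k/20$ we have $k\le\phi(i)\le2k$. For these $i$, the left side of~\eqref{eq:match} is at least $7^{-d}(k/y)^d$ and the right side is at most $20^{-d}(k/y)^d$. Therefore, for large $k$,
\begin{equation}\label{eq:V}
V\ge ck(k/y)^d+\sum_{k\le s<m}\psi(2s/y)\ge cS.
\end{equation}

With $\chi=4\sin^2(\theta/2)$, we have
\[
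\left|\frac{1+x^{-d}e^{\ii\theta}}{1+x^{-d}}\right|^2=1-\chi\psi(x).
\]
If $b\le b'\le1/4$ and $b<1/4$, then $(1-\chi b')/(1-\chi b)\le e^{-\chi(b'-b)}$. Pair the factors of $R$ by $\phi$, and take $b=0$ for the unpaired factors. By~\eqref{eq:match}, for $|\theta|\le\pi$,
\[
|R(\theta)|\le R(0)e^{-\chi V/2}\le R(0)e^{-2V\theta^2/\pi^2}.
\]
For $|\theta|\le1$, the third $\theta$-derivative of $\log(1+x^{-d}e^{\ii\theta})$ is $O(\psi(x))$. Hence
\[
R(\theta)=R(0)\exp\bigl(\ii\mu\theta-V\theta^2/2+O(S|\theta|^3)\bigr).
\]
Now rescale $\theta$ by $\sqrt V$ in~\eqref{eq:contour}, and use~\eqref{eq:V} and dominated convergence. Along any sequence of parameters with $k\to\infty$, $V\to\infty$ and $|\mu|\le2$, we obtain
\begin{equation}\label{eq:saddle}
q_k(m)\sim\frac{2^dR(0)}{\sqrt{2\pi V}}.
\end{equation}

\smallskip\noindent\emph{Proof of} (b).
Take $m=\infty$ and $y=k/\xi$. Here $y\geq k$, because $\int_1^\infty h=\int_0^1x^{d-2}h(x)\,dx\le\int_0^1h$ shows that $\xi\le1$. Comparing monotone sums with integrals, and using the definition of $\xi$, we get $|\mu|\le2$. Since $\psi(x)=-xh'(x)/d$,
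\[
V=\frac y2\int_0^\infty\psi-y\int_0^\xi\psi+O(1)=\frac{y\,\xi h(\xi)}{d}+O(1)=\frac{k(1-\beta)}d+O(1).
\]
To evaluate $R(0)$, let
\[
\Phi(b)=\int_0^b\log(1+x^{-d})\,dx=b\log(1+b^{-d})+d\int_0^bh .
\]
As $Y\to\infty$, with $b=n/Y$ confined to a compact subset of $(0,\infty)$,
\[
\sum_{i=1}^{n-1}\log\bigl(1+(Y/i)^d\bigr)=Y\Phi(b)-\frac d2\log(2\pi Y)-\frac12\log(1+b^{-d})+o(1).
\]
To see this, write each term as $d\log(Y/i)+\log(1+(i/Y)^d)$. Apply Stirling's formula to the first part and the trapezoid rule to the second. Applying the trapezoid rule to the terms with $i\ge n$ shows that the formula also holds for $n=b=\infty$. We use it with $(Y,b)=(y/2,\infty)$ for the numerator of $R(0)$, and with $(Y,b)=(y,\xi)$ for the denominator. The integrals of $h$ cancel, and $1+\xi^{-d}=1/\beta$, so
\[
R(0)\sim2^{d/2}\beta^{k-1/2}.
\]
Now~\eqref{eq:saddle} gives $q_k(\infty)\sim c_dk^{-1/2}\beta^k$. Finally,
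\[
q_k(\infty)-q_k(m)=\sum_{t\ge m}\Pr[D_t=k-1]\Bigl(\frac{k-1}{2t}\Bigr)^d\le Cq_{k-1}(\infty)\frac{k^d}{m^{d-1}},
\]
which proves (b).

\smallskip\noindent\emph{Proof of} (a).
Let $r=m-k$. At $y=k/\xi$ we have $\mu\le2$, since $\mu$ increases with $m$. As $y\to\infty$ we have $\mu\to r\ge0$. So we can choose $y\ge k$ with $|\mu|\le2$. For this $y$ we have $V\le\sum_{s<m}h(2s/y)\le k+2$. Also
\[
2\ge\mu=\sum_{k\le s<m}h(2s/y)-\sum_{i<k}\bigl(h(i/y)-h(2i/y)\bigr)\ge h(4)\min\{r,k\}-k(2k/y)^d.
\]
By~\eqref{eq:V}, this gives $V\ge c\min\{r,k\}-C$. So~\eqref{eq:saddle} proves (a) whenever $r\ge r_0$, for a suitable constant $r_0=r_0(d)$.

If $r<r_0$, take $y^d=k^{d+1}$ instead. Then
\[
R(0)\le2^{-d(m-1)}(y/k)^{dr}\exp\Bigl(\sum_{s<m}(2s/y)^d\Bigr)\le C2^{-dk}k^r.
\]
Consider the paths of $D$ on $[2,m]$ that fail to jump exactly $r$ times, all in $[k/2,k)$. There are at least $ck^r$ of them, and they end at $D_m=k$. Each has probability at least
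\[
(1-2^{-d})^r\bigl(2^{-d}(1-2r/k)^d\bigr)^k\ge c2^{-dk}.
\]
Hence $q_k(m)\ge cR(0)$.
\end{proof}

It remains to compare the tree with the urn up to time $t_k$. We first show that large degrees almost stop growing after time
\[
n_k=\lceil k\sqrt{\log k}\,\rceil .
\]

\begin{lemma}\label{lem:freeze}
Fix $\eta>0$. Outside an event of negligible probability, at most $\eta k$ times $t\in[n_k,t_k)$ have $\deg Y_t\ge\sqrt k$.
\end{lemma}

\begin{proof}
Let $u=k(\log k)^{1/8}$, so that $\Pr[\G(u)^c]$ is negligible. For $t\in[n_k,t_k)$ put $\omega=t/u$, which is at least $(\log k)^{3/8}$. Let $i$ be the least index with $p_i\le1/\omega$. By Lemma~\ref{lem:p}, $i=O(\log\log\omega)$. Hence $A_i=\omega^{o(1)}$, and $i\le\sqrt k$ for large $k$. Moreover $(u+\log t)/t\le(2+\log\omega)/\omega$. So on $\G(u)$, for large $k$ and all such $t$,
\[
x_t(i)\le2p_i+2w_t(i)\le\omega^{-3/4}.
\]
Thus on $\G(u)$, every time counted in the lemma satisfies $U_t\le(u/t)^{3/2}$. The number of $t\ge n_k$ satisfying this inequality is a sum of independent indicators, with mean
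\[
\Lambda\le Cu^{3/2}n_k^{-1/2}\le Ck(\log k)^{-1/16}.
\]
By the Chernoff bound, it exceeds $\eta k$ with probability at most $(e\Lambda/\eta k)^{\eta k}$. This is negligible.
\end{proof}

\begin{lemma}\label{lem:early}
For large $k$ and $k\le m\le t_k$,
\[
q_k(m)\le\Pr[T_k\le m]\le\bigl(1+Ck^{1/2-d}\bigr)q_k(m).
\]
\end{lemma}

\begin{proof}
Drive the urn by the same uniform variables as the tree, so that it jumps when $U_t\le(D_t/2t)^d$. We have $D_2=\Delta_2$ and $x_t(\Delta_t)\ge\Delta_t/2t$. Hence whenever $D_t=\Delta_t$, a jump of $D$ forces a jump of $\Delta$. So $D_t\le\Delta_t$ for all $t$, which is the lower bound.

For the upper bound take $y\ge k$ from Lemma~\ref{lem:urn}(a), and write $f$ and $g$ for $f_{y^d}$ and $g_{y^d}$. Both are increasing. For integers $1\le n\le y$, the inequality $n!\ge(n/e)^n$ gives
\begin{equation}\label{eq:g}
g(n)\le g(n+1)\le(2ey/n)^{dn}.
\end{equation}

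\smallskip\noindent\emph{The last tie.}
For $2\le j<k$, let $B_j$ be the event that $T_{j+1}\le m$ and that at least two vertices have degree $j$ at time $T_{j+1}-1$. When the maximum degree is attained only once, $x_t(\Delta_t)=\Delta_t/2t$. Consequently, if $T_k\le m$ and no $B_j$ occurs, then $D$ and $\Delta$ agree up to time $T_k$.

If $T_k\le m$ and $j$ is the largest index for which $B_j$ occurs, restart the urn from the value $j+1$ at time $T_{j+1}$. The restarted urn agrees with $\Delta$ up to time $T_k$, so it reaches $k$ by time $m$. By~\eqref{eq:super} and Markov's inequality, given $\filt_{T_{j+1}}$ it does so with probability at most $g(j+1)f(m)/(f(T_{j+1})g(k))$. Thus
\[
\Pr[T_k\le m]\le q_k(m)+\frac{f(m)}{g(k)}\sum_{j=2}^{k-1}b_j,\qquad
b_j=\E\Bigl[\one_{B_j}\frac{g(j+1)}{f(T_{j+1})}\Bigr].
\]
By Lemma~\ref{lem:urn}(a), it suffices to show that $\sum_jb_j=O(k^{-d})$.

\smallskip\noindent\emph{Ties at low levels.}
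On $B_j$, the tree at time $T_{j+1}$ has a vertex of degree $j+1$ and another of degree $j$. These share at most one edge, so $T_{j+1}\ge2j$. Using~\eqref{eq:g} and $f(2j)\ge(y/4j)^{d(2j-1)}$, we get
\[
b_j\le\frac{g(j+1)}{f(2j)}\le(C_1j/y)^{d(j-1)},\qquad C_1=(32e)^2.
\]
Let $\epsilon=1/(2C_1)$. The terms with $j\le\epsilon y$ sum to at most
\[
\sum_{j\ge2}(C_1j/y)^d\,2^{-d(j-2)}=O(k^{-d}).
\]

\smallskip\noindent\emph{Ties at high levels.}
Now let $\epsilon y<j<k$. Then $y<k/\epsilon$ and $j>\epsilon k$. Put $a=\lceil\eta k\rceil$, where the small constant $\eta>0$ is chosen below, and write $n=n_k$.

Let $N_t(K)$ be the number of vertices of $P_t$ of degree at least $K$, so that
\[
F_t(K)=E_t(K)+KN_t(K).
\]
For each integer $K\in[\sqrt k,a]$, let $\sigma_K$ be the first $t$ with $KN_t(K)>a$. Define
\[
W^K_t=3a+E_{t\wedge\sigma_K}(K),\qquad M^K_t=g(W^K_t)/f(t).
\]
For $t<\sigma_K$, the process $W^K$ jumps with conditional probability $x_t(K)^d\le(W_t^K/2t)^d$. By~\eqref{eq:super}, $M^K$ is a supermartingale, and $M_1^K=g(3a)$.

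For large $k$, there is always some $K\in[\sqrt k,a]$ with $\sigma_K>n$. Indeed, $N_t(K)$ is nondecreasing in $t$, so otherwise we would have
\[
2n=\sum_{K\geq1}N_n(K)\ge\sum_{\sqrt k\le K\le a}\frac aK\ge\frac{\eta k\log k}{3},
\]
contrary to the definition of $n$.

Let $\mathcal A$ be the likely event in Lemma~\ref{lem:freeze}, and let $\tau=T_{j+1}$. Suppose that $B_j\cap\mathcal A$ occurs, and take $K$ with $\sigma_K>n$. The two vertices of degrees $j+1$ and $j$ give $E_\tau(K)\ge2j-2a$. Since $\tau\le t_k$, the event $\mathcal A$ gives $E_{\tau\wedge n}(K)\ge2j-3a$. Hence $W^K_{\tau\wedge n}\ge2j$. We have shown that
\[
\frac{\one_{B_j\cap\mathcal A}}{f(\tau)}\le\frac{\one_{B_j\cap\mathcal A}}{f(\tau\wedge n)}\le\frac1{g(2j)}\sum_{\sqrt k\le K\le a}M^K_{\tau\wedge n}.
\]
By optional stopping,
\[
b_j\le k\,g(3a)\frac{g(j+1)}{g(2j)}+g(k)\Pr[\mathcal A^c].
\]
As $y\ge k>j$, we have $g(2j)/g(j+1)\ge(1+2^{-d})^{j-1}\ge e^{ck}$, where $c$ does not depend on $\eta$. By~\eqref{eq:g} and $y<k/\epsilon$, we have $g(k)\le e^{Ck}$ and $g(3a)\le\exp(C\eta\log(1/\eta)k)$. Choosing $\eta$ small enough, we obtain $b_j\le e^{-ck/2}$ for large $k$, uniformly in $j$. This completes the proof.
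\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The second assertion is Lemma~\ref{lem:urn}(b). For the first, note that $q_k(m)\ge q_k(k)=2^{-d(k-2)}$, so every negligible quantity is $o(q_k(m))$. If $m\le t_k$, then $m\lambda_k$ is negligible, and the claim is Lemma~\ref{lem:early}.

Let $m>t_k$. By Lemma~\ref{lem:late} and $\Pr[G_k\le t_k]\le t_k\lambda_k$, the probability of $\{T_k>m\}$ differs negligibly from that of
\[
\{T_k>t_k\}\cap\{U_t>\lambda_k\text{ for all }t_k\le t<m\}.
\]
These two events are independent. The first has probability $1-(1+o(1))q_k(m)$, by Lemmas~\ref{lem:early} and~\ref{lem:urn}(b). The second has probability $(1-\lambda_k)^{m-t_k}=e^{-m\lambda_k}+O(t_k\lambda_k)$. Multiplying them gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Let $\zeta_t=\max\{k\ge2:U_t\le\lambda_k\}$. These variables are i.i.d.\ with the required law, and $G_k$ is the first $m$ with $\max_{t<m}\zeta_t\ge k$. By Lemmas~\ref{lem:late}, \ref{lem:urn}(b) and~\ref{lem:early},
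\[
\Pr[T_k\ne G_k]=O(k^{-1/2}\beta^k).
\]
This is summable, so almost surely $T_k=G_k$ for all large $k$. That proves the statement about the coupling.

By~\eqref{eq:lambda} and $1<d/(d-1)\le2$,
\[
\Pr[G_k\le e^{\gamma d^k}]\le Ck^{-d/(d-1)},\qquad\Pr[G_k>k^3e^{\gamma d^k}]\le Ce^{-ck}.
\]
Both bounds are summable. So almost surely $e^{\gamma d^k}<T_k\le k^3e^{\gamma d^k}$ for all large $k$. With $k=\kappa_m$ we have $e^{\gamma d^k}\le m<e^{\gamma d^{k+1}}$. For large $m$ it follows that $T_{k-1}\le m<T_{k+1}$, and that $T_k\le m$ as soon as $m\ge k^3e^{\gamma d^k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
Choose $k$ with $\lambda_{k-1}^{-3/2}\le m<\lambda_k^{-3/2}$. Then $d^k=\Theta(\log m)$, so $q=c_dk^{-1/2}\beta^k$ has the order stated in the corollary. By~\eqref{eq:lambda}, both $e^{-m\lambda_{k-1}}$ and $m\lambda_{k+1}$ are negligible. Theorem~\ref{thm:tail} now gives
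\[
\Pr[\Delta_m<k-1]=o(q),\qquad \Pr[\Delta_m\ge k+j]\sim\beta^jq\quad\text{for each fixed }j\ge1.
\]
So $\Pr[\Delta_m\notin\{k-1,k\}]\sim\beta q$. On the other hand, any set of $n$ integers misses some $k+j$ with $1\le j\le n+1$, and $\Pr[\Delta_m=k+j]\sim(1-\beta)\beta^jq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
Here~\eqref{eq:U} holds with $d_t$ in place of $d$, and all statements are almost sure. We use L\'evy's extension of the Borel--Cantelli lemmas~\cite[Theorem 12.15]{Wil91}. It says that $E_t(k)$ stays bounded if $\sum_sx_s(k)^{d_s}$ converges, and that $E_t(k)\sim\sum_{s<t}x_s(k)^{d_s}$ otherwise. We also use the deterministic bounds
\[
E_t(k)\le F_t(k+1)\le(k+1)E_t(k).
\]

First we show that $d_t\to\infty$ implies $x_t(3)\to0$. The tree $P_s$ has $2+E_s(2)$ leaves. Fix $\eta\in(0,1)$. If $s<t$ and $E_s(2)\ge\eta t$, then $x_s(2)\le1-\eta/2$. Hence
\[
E_t(2)\le\eta t+1+\#\{s<t:U_s\le(1-\eta/2)^{d_s}\}=\eta t+o(t).
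\]
Thus $E_t(2)=o(t)$, and so $x_t(3)\to0$.

(a) Eventually $x_t(3)\le e^{-2/A}$, and then $x_t(3)^{d_t}\le t^{-2}$. So $E_t(3)$ stays bounded, which gives both claims.

(b) Suppose that $x_t(k)\le\exp(-(\log t)^a)$ for all large $t$. We know this for $k=3$ and $a=0$. If $a+\epsilon>1$, then $\sum_tx_t(k)^{d_t}<\infty$. In that case $E_t(k)$ stays bounded and we are done. Otherwise, splitting the sum at $\sqrt t$ gives
\[
\sum_{s<t}x_s(k)^{d_s}\le\sqrt t+t\exp\bigl(-(\tfrac12\log t)^{a+\epsilon}\bigr)=o\bigl(t\exp(-(\log t)^{a+\epsilon/2})\bigr).
\]
So the supposition holds with $k+1$ and $a+\epsilon/2$ in place of $k$ and $a$. After finitely many rounds we reach the first case.

(c) We claim that for every $k$ and every $a\in(0,1)$, we have $x_t(k)\ge\exp(-(\log t)^a)$ for all large $t$. This is clear for $k=1$. If it holds for $k$, apply it with exponent $a/3$ to get $x_s(k)^{d_s}\ge\exp(-(\log s)^{2a/3})$ for large $s$. Then $E_t(k)\ge\frac t4\exp(-(\log t)^{2a/3})$ for large $t$, which gives the claim for $k+1$. In particular, for every $k$ there is eventually a vertex of degree at least $k$.
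\end{proof}

\end{document}
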